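\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Point}[equation]{}
\theoremstyle{remark}
\newtheorem{Example}[equation]{Example}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\H{\mathscr H}
\def\O{\mathcal O}
\def\m{\mathfrak m}
\def\s{\mathfrak s}
\def\t{\mathfrak t}
\def\eps{\varepsilon}
\def\Neg{\Z_{<0}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\dist}{dist}

\title{Which Specht modules have elementary divisors?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Specht modules, elementary divisors, two-part partitions, abacus.}

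\begin{document}
\maketitle

\section{Introduction and statement of main results}

Each simple module of the Iwahori--Hecke algebra of a symmetric group is the
quotient of a Specht module $S(\lambda)$ by the radical of its bilinear
form~\cite{DJ1}. A diagonal form over $R=\Z[q,q^{-1}]$ for the Gram matrix
$G(\lambda)$ gives the dimensions of this quotient, and of the Jantzen layers,
over all fields at once. A square matrix $G$ is {\sf diagonalizable} if $UGV$
is diagonal for some invertible $U$ and $V$. It is {\sf divisibly
diagonalizable} if, moreover, each diagonal entry can be made to divide the
next. These entries are then its elementary divisors.

K\"unzer and Mathas~\cite{KM} proved that $G(\lambda)$ is divisibly
diagonalizable when $\lambda$ is a hook, and that both properties are invariant
under conjugation of~$\lambda$. Following a remark of Andersen, they gave two
Gram matrices which are not diagonalizable. They left open whether the two
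properties differ for Gram matrices, and what happens for a general partition.
For two-part partitions, K\"unzer and Nebe~\cite{KN} had found the elementary
divisors at $q=1$, and Martin, Sen\'ecal and Spencer~\cite{MSS} have since
computed two-dimensional Jantzen filtrations over the localizations of the
ground ring. Recently Argunov~\cite{Ar} proved a conjecture of Miller and
Stanton by finding the Smith form of the meander matrix, which corresponds to
$\lambda=(m,m)$.

Our first result (Theorems~\ref{two} and~\ref{twodiv}) settles all partitions
with two rows, and hence all those with two columns. The matrix
$G(\lambda_1,\lambda_2)$ is always diagonalizable over~$R$, with explicit
diagonal entries. It is divisibly diagonalizable if and only if
\[
\lambda_1-\lambda_2\le1\qquad\text{or}\qquad
\lcm(1,2,\dots,\lfloor\lambda_2/2\rfloor)\ \text{ divides }\
\lambda_1-\lambda_2+1 .
\]
In particular $G(6,4)$ is diagonalizable but not divisibly diagonalizable,
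which answers the first question of K\"unzer and Mathas.

Our main result (Theorem~\ref{main}) concerns arbitrary partitions.
\emph{There is an absolute constant $C$ such that, if $G(\lambda)$ is divisibly
diagonalizable, then $\lambda$ has at most $C$ nodes outside its first two rows
and first two columns.} The partitions $(m,m)$ and $(2^m)$ show that neither
``two'' can be lowered. We deduce that the number of partitions of $n$ with a
divisibly diagonalizable Gram matrix is $O(n\log^2n)$
(Corollary~\ref{count}). As there are $n$ hooks, this is optimal up to the
logarithmic factor. Finally, we show that for almost all partitions
$G(\lambda)$ is not even diagonalizable (Theorem~\ref{almost}).

We do not compute $C$, and we do not obtain a complete list of the partitions
with either property.

\section{Specht modules and localization}

We use the Hecke algebra $\H_n$, its anti-involution $*$, the modules
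$S(\lambda)$ and $D(\lambda)$ and the form $\<\ ,\ \>$ as in~\cite{KM}. Let
$[h]=1+q+\dots+q^{h-1}$ and let $\Phi_h$ be the $h$th cyclotomic polynomial.
Scalars are considered only up to units.

A {\sf bead set} of $\lambda$ is a translate $B$ of
$\{\lambda_i-i\mid i\ge1\}$. The integers outside $B$ are {\sf holes}. The hook
lengths of $\lambda$ are the differences $z-x$, where $z$ is a bead and $x<z$
is a hole; those with a fixed $x$ form a column. Removing a node amounts to a
{\sf step}, which moves a bead $y$ to a hole $y-1$. The {\sf Durfee rank} of
$\lambda$ is $\#\{i\mid\lambda_i\ge i\}$. Let $L_1,\dots,L_n$ be the
Jucys--Murphy elements.

\begin{Point}[Dipper--James \cite{DJ2}; see also {\cite[\S3.3, \S6.1]{M}}]
\label{branch}
The restriction of $S(\lambda)$ to $\H_{n-1}$ has a filtration with one Specht
quotient for each step $y\to y-1$, the largest $y$ giving the submodule. Over
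$\Q(q)$ the filtration is split by the eigenspaces of $L_n$, which are
orthogonal. The eigenvalues for $y>y'$ differ by a unit times $[y-y']$. The
form on the eigenspace for $y$ is the form of the corresponding Specht module
multiplied by
\[
\prod_{z\in B,\ z>y}\frac{[z-y+1]}{[z-y]} .
\]
\end{Point}

We call this product the {\sf scalar} of the step.

Let $\m$ be a maximal ideal of $R$, let $p$ be the characteristic of $R/\m$,
and let $\ell$ be minimal with $[\ell]\in\m$. The completion $\O$ of $R$ at
$\m$ is a regular local ring of dimension two. For $E\ge2$ we have
$\Phi_E\in\m$ if and only if $E=\ell p^r$ for some $r\ge0$. In this case
$\O/(\Phi_E)$ is a discrete valuation ring, so $\Phi_E$ is a prime of $\O$
outside $\m^2$. These primes are pairwise non-associate.

As $\O$ is complete, matrices over $\O$, up to equivalence, satisfy the
Krull--Schmidt theorem. Write $A\prec G$ if $A$ is a direct summand of a direct
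sum of copies of~$G$. If $A\prec G$ and $G$ is diagonalizable then so is $A$,
and its diagonal entries occur among those of $G$. In particular, if $G$ is
divisibly diagonalizable and $a,b\prec G$ for scalars $a$ and $b$, then one of
$a$ and $b$ divides the other.

An idempotent $\eps$ of $\H_n\otimes\O$ gives a summand of $G(\lambda)$, namely
the matrix of the pairing $S(\lambda)\eps\times S(\lambda)\eps^*\to\O$; compare
\cite[\S1]{KN}. If $\eps$ is primitive and belongs to $D(\mu)$ we denote this
summand by $G(\lambda)_\mu$. Its size is the decomposition number
$d_{\lambda\mu}=[S(\lambda):D(\mu)]$ over $R/\m$, which is zero unless
$\mu\trianglerighteq\lambda$. The matrix $G(\lambda)$ is a direct sum of copies
of the $G(\lambda)_\mu$. By~\cite{DJ1}, $G(\lambda)_\mu\equiv0\pmod\m$ if
$\mu\ne\lambda$, and $G(\lambda)_\lambda=(1)$ if $\lambda$ is $\ell$-regular.

The first part of the next result is the Jantzen--Schaper formula, applied at
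each prime of $\O$. The second part is the $q$-Carter criterion.

\begin{Point}[James--Mathas \cite{JM1}]\label{JS}
{\rm(i)} We have
\[
\det G(\lambda)_\mu=\prod_{x<y<z}\Big(\frac{[z-x]}{[y-x]}\Big)^{\pm d_{\nu\mu}},
\]
where $y$ and $z$ are beads, $x$ and $z+y-x$ are holes, $\nu$ is obtained by
moving $y$ to $x$ and $z$ to $z+y-x$, and the sign is that of the resulting
reordering of the beads.

{\rm(ii)} If $\lambda$ is $E$-regular, then $\Phi_E$ divides $\det G(\lambda)$
if and only if some column of $\lambda$ contains both a hook length divisible
by $E$ and one not divisible by $E$.
\end{Point}

Fix a word $(i_1,\dots,i_r)$ of residues modulo $\ell$. A {\sf chain} for this
word is a sequence of $r$ steps from $B$, the $j$th of which moves a bead
congruent to $i_j$. Its scalar is the product of the scalars of its steps. The
word determines a simultaneous generalized eigenspace $X$, modulo~$\m$, of
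$L_n,\dots,L_{n-r+1}$. This is an orthogonal summand of $S(\lambda)\otimes\O$.
By (\ref{branch}), it has a filtration by Specht modules for $\H_{n-r}$, one
for each chain. In particular, if there is exactly one chain, ending at $\mu$
and with scalar $c$, then $c\,G(\mu)\prec G(\lambda)$. Words with two chains
give an obstruction to diagonalizability.

\begin{Lemma}\label{ranktwo}
Suppose that there are exactly two chains, and let $Y\subset X$ be the Specht
submodule. Let $\eps\in\H_{n-r}\otimes\O$ be a primitive idempotent such that
$Y\eps$ and $(X/Y)\eps$ have rank one. Suppose that the pairing
$X\eps\times X\eps^*\to\O$ has matrix
$g\big(\begin{smallmatrix}a&b\\b'&c\end{smallmatrix}\big)$, where
$a,b,b',c\in\O$ and the entry $a$ belongs to $Y$. If $a\in\m\setminus\m^2$ and
$ac-bb'=\pi^2$, for a prime $\pi$ not dividing $a$, then $G(\lambda)$ is not
diagonalizable over $\O$.
\end{Lemma}

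\begin{proof}
The simple modules are self-dual, so $\eps$ and $\eps^*$ are conjugate. Hence
$\<Y\eps,X\>=\<X,Y\eps^*\>$, that is, $(a,b)=(a,b')$. As $bb'\in\m$, both $b$
and $b'$ lie in $\m$. Then $ac\in\m^2$, so $c\in\m$. A diagonal form would
therefore be $g\diag(\pi,\pi)$, and $\pi$ would divide~$a$.
\end{proof}

\section{The elementary divisors for two-part partitions}

In this section $\lambda=(\lambda_1,\lambda_2)$ and $x=\lambda_1-\lambda_2+1$.
We identify a standard $\lambda$-tableau $\t$ with the path from $1$ to $x$ in
the positive integers whose $i$th move is $+1$ or $-1$ according as $i$ lies in
the first or the second row. For $e\ge2$, let $X_e$ be the set of paths which
visit a multiple of $e$ and for which the last multiple of $e$ visited is
greater than $x$. Set
\[
d_\t=\prod_{e\,:\,\t\in X_e}\Phi_e .
\]

\begin{Lemma}\label{det}
We have $\det G(\lambda)=\prod_\t d_\t$.
\end{Lemma}

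\begin{proof}
By (\ref{branch}), the determinant is the product of $[y+1]/[y]$ over all
descents $y+1\to y$ of all paths. To find the exponent of $\Phi_e$, cut each
path at its visits to multiples of $e$. The initial piece contributes $0$, and
so does a piece joining two different multiples. A piece returning to the same
multiple contributes $1$ if it lies below that multiple and $-1$ if it lies
above. Reflecting such pieces shows that their contributions cancel in the sum
over all paths. The final piece contributes $1$ if $\t\in X_e$ and $0$
otherwise.
\end{proof}

In a fixed degree, write $S^z$ and $D^z$ for the modules labelled by the
two-part partition $\mu$ with $\mu_1-\mu_2+1=z$. Put $p^{(0)}=1$ and
$p^{(i)}=\ell p^{i-1}$ for $i\ge1$.

\begin{Point}[James; see {\cite[\S3]{STWZ}} and \cite{MSS}]\label{digits}
Write $y=\sum_{i=0}^ka_ip^{(i)}$, with $0\le a_0<\ell$, with $0\le a_i<p$ for
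$i\ge1$, and with $a_k\ne0$. If $D^y\ne0$ then, over $R/\m$, the multiplicity
$[S^z:D^y]$ is $1$ if $z=a_kp^{(k)}\pm a_{k-1}p^{(k-1)}\pm\dots\pm a_0$ for
some signs, and is $0$ otherwise. At a primitive $E$th root of unity in
characteristic zero the same rule holds for the expansion $y=a_0+a_1E$, where
$0\le a_0<E$.
\end{Point}

For a Specht module $S$ and a scalar $d$, let $S[d]$ be the submodule of those
$v\in S$ such that $d$ divides $\<v,w\>$ for all $w\in S$.

\begin{Lemma}\label{parity}
Let $\eps$ be a primitive idempotent over $\O$ belonging to $D^y$. Suppose that
$E>2$, that $\Phi_E\in\m$ and that $S^z\eps\ne0$. Then
$S^z\eps\subseteq S^z[\Phi_E]$ if and only if
$\lfloor z/E\rfloor\not\equiv\lfloor y/E\rfloor\pmod2$.
\end{Lemma}

\begin{proof}
Specialize to the fraction field of $\O/(\Phi_E)$. The inclusion holds if and
only if $\eps$ kills $D^z$ over this field. The dimensions of the spaces
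$D^z\eps$ are determined, by unitriangularity, from the ranks of the $S^z\eps$.
If $y<E$ then (\ref{digits}) gives $D^z\eps\ne0$ whenever $S^z\eps\ne0$, as
required. If $y\ge E$ then each $z$ with $S^z\eps\ne0$ has the form $ME+\rho$,
where $M\ge1$, $M\equiv\lfloor y/E\rfloor\pmod 2$ and $|\rho|<E$, and the set of
these $z$ is stable under $\rho\mapsto-\rho$. By the rule in characteristic
zero, $D^z\eps=0$ precisely when $\rho<0$.
\end{proof}

\begin{Theorem}\label{two}
The matrix $G(\lambda_1,\lambda_2)$ is equivalent over $R$ to the diagonal
matrix with entries $d_\t$, where $\t$ runs over the standard tableaux.
\end{Theorem}

\begin{proof}
It is enough to find a basis $\{b_\t\}$ of $S=S(\lambda)$ with
$b_\t\in S[d_\t]$. The Gram matrix is then $\diag(d_\t)$ times a matrix over
$R$, which is invertible by Lemma~\ref{det}. (The argument in~\cite{Ar} for the
meander matrix ends in the same way.)

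We use induction on $n$. By (\ref{branch}), $S$ has an $\H_{n-1}$-submodule
$S^-=S^{x-1}$ with quotient $S^+=S^{x+1}$, where either may be zero. For
$v\in S$, let $v^+$ be its image in $S^+$ and let $v^-$ be its orthogonal
projection onto $S^-\otimes\Q(q)$. Applying $L_n$ minus its eigenvalue on $S^+$
shows that $[x]v^-\in S^-$. Moreover,
\begin{equation}\label{form}
\<v,w\>=\<v^-,w^-\>+\frac{[x+1]}{[x]}\<v^+,w^+\> .
\end{equation}
Let $\s$ be $\t$ without its last move and put $d=d_\s/\gcd(d_\s,[x])$. Then
$d$ is squarefree and has no factor in common with $[x]$.

If $\s$ ends at $x-1$ then $d_\t=d$. As $d_\s$ divides $[x]\<b_\s,w\>$ for all
$w\in S$, we can take $b_\t=b_\s$.

If $\s$ ends at $x+1$ then $d_\t=[x+1]d$, and we must show that $b_\s$ lies in
the image of $S[d_\t]$ in $S^+$. This can be checked over each completion $\O$.
If $[x]$ is a unit then $b_\s$ has a lift $v$ with $v^-=0$, and
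$v\in S[d_\t]$ by~\eqref{form}.

Otherwise $\ell$ divides $x$, and $[x+1]$ is a unit. It suffices to lift
$b_\s\eps$ for each primitive idempotent $\eps$ of $\H_{n-1}\otimes\O$ with
$S^+\eps\ne0$. By (\ref{digits}), $S^+\eps$ has rank one. Choose $v\in S\eps$
such that $v^+$ generates it, and write $b_\s\eps=\kappa v^+$. Suppose that
$\Phi_E\in\m$ divides $d$ but not~$\kappa$. Then $v^+\in S^+[\Phi_E]$. Since
$E$ is a multiple of $\ell$ which does not divide $x$, we have $E>2$ and
$\lfloor(x-1)/E\rfloor=\lfloor(x+1)/E\rfloor$. So
$S^-\eps\subseteq S^-[\Phi_E]$ by Lemma~\ref{parity}, and $v\in S[\Phi_E]$
by~\eqref{form}. Hence $\kappa v\in S[d]$ is the required lift.
\end{proof}

\begin{Lemma}\label{nested}
Suppose that $e<x$ and $e\nmid x$, and put $k=\lfloor x/e\rfloor$. Suppose that
$i\ge2$, that $ie\le\lambda_2$, and that $k+i$ is divisible by a power $P>i$ of
a prime $p$. Then $G(\lambda)$ is not divisibly diagonalizable at any maximal
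ideal containing $p$ and~$\Phi_e$.
\end{Lemma}

\begin{proof}
The path which rises to $(k+i)e$, falls to $ke$ and rises to $x$ lies in
$X_{eP}\setminus X_e$. The path which rises to $(k+1)e$ and falls to $x$ lies in
$X_e\setminus X_{eP}$. Both have at most $\lambda_2$ descents, and we bring
them to length $n$ by starting with $1,2,1,2,\dots$. Neither of the two
diagonal entries divides the other in $\O$.
\end{proof}

\begin{Theorem}\label{twodiv}
The matrix $G(\lambda_1,\lambda_2)$ is divisibly diagonalizable over $R$ if and
only if $x\le2$ or every positive integer $e\le\lambda_2/2$ divides $x$.
\end{Theorem}

\begin{proof}
Suppose that the condition fails, and let $e$ be the least non-divisor of $x$.
Then $e<x$ and $2e\le\lambda_2$. Every integer $k+2\ge3$ is divisible by a prime
power greater than~$2$, so Lemma~\ref{nested} applies with $i=2$.

Conversely, suppose that $e\mid E$ and that neither of $X_e$ and $X_E$ contains
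the other. Then $e\nmid x$, so $ke<x<(k+1)e$ for some $k$. Also
$E\nmid(k+1)e$, because otherwise $X_e\subseteq X_E$. A path in
$X_E\setminus X_e$ must therefore reach $(k+2)e$ and later visit $ke$. Hence
$2\le e<x$ and $2e\le\lambda_2$, and the condition fails.

So, if the condition holds, the $d_\t$ are totally ordered by divisibility at
every maximal ideal. Any two of them, say $d$ and $d'$, then generate the ideal
$(\gcd(d,d'))$, so $\diag(d,d')$ is equivalent to
$\diag(\gcd(d,d'),\lcm(d,d'))$. Locally this replacement only permutes the
entries, so it can be repeated until each entry divides the next.
\end{proof}

\begin{Example}
For $\lambda=(6,4)$ the two paths in the proof of Lemma~\ref{nested} give the
entries $\Phi_4\Phi_5\Phi_6$ and $\Phi_2\Phi_4$. These are incomparable at
$(3,q+1)$. So $G(6,4)$ is diagonalizable but not divisibly diagonalizable.
\end{Example}

\section{Reductions on the abacus}

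Fix $e\ge3$. The {\sf runners} of a bead set $B$ are the sets
$A_i=\{m\mid me+i\in B\}$, for $0\le i<e$, listed from left to right. We call
$m$ the {\sf row} of the bead $me+i$, and we call the runner $\Neg$
{\sf empty}.

A partition $\lambda$ is {\sf $e$-good} if $G(\lambda)$ is divisibly
diagonalizable over $\O$ whenever $e$ divides the order of $q$ in $R/\m$. It is
then $e'$-good for all multiples $e'$ of $e$. For a prime $p\nmid e$, let
$\m_p$ be a maximal ideal containing $p$ and $\Phi_e$. Modulo $\m_p$ the order
of $q$ is exactly $e$.

To {\sf merge} adjacent runners $A$ and $A'$, with $A$ on the left, is to
replace them by $A\cup A'$ and $A\cap A'$, in either order. The {\sf scalar} of
the merge is
\[
c(A,A')=\prod_{m\in A\setminus A',\ m'\in A'\setminus A,\ m'<m}[e(m-m')] .
\]
If $A$ and $A'$ are {\sf nested}, that is, one contains the other, then they can
thus be swapped with scalar $1$.

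The next lemma is a version for Gram matrices of a standard technique for
composition factors, which is due to Scopes~\cite{Sc}, Brundan and
Kleshchev~\cite[Lemma~2.13]{BK} and Fayers~\cite{F}.

\begin{Lemma}\label{merge}
Suppose that $\mu$ is obtained from $\lambda$ by a merge with scalar $c$. If
$q$ has order $e$ modulo $\m$ then $c\,G(\mu)\prec G(\lambda)$. If $\lambda$ is
$e$-good then so is $\mu$.
\end{Lemma}

\begin{proof}
A merge on $e$ runners is a composite of $f$ merges on $ef$ runners, so the
second claim follows from the first. Let $A=A_{i-1}$, $A'=A_i$ and
$r=|A'\setminus A|$.

Suppose first that the union is placed on the left. The word $(i^r)$ has $r!$
chains, all ending at $\mu$. Let $X$ be the corresponding summand. The module
$W=\operatorname{Hom}_{\H_{n-r}}(S(\mu),X)$ is reflexive over $\O$, hence free,
and has rank $r!$. The $T_j$ and $L_j$ with $j>n-r$ give an action of the affine
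Hecke algebra of rank $r$ on $W$. On $W/\m W$ its polynomial generators all
have one and the same eigenvalue. By Kato's theorem (see~\cite{GV}), a module
of dimension $r!$ with this property is absolutely irreducible. So, by
Nakayama's lemma, these elements generate $\operatorname{End}_\O(W)$.

It follows that $X\cong X_0\otimes W$ for an $\H_{n-r}$-lattice $X_0$, and the
bottom term of the Specht filtration shows that $X_0\cong S(\mu)$. The form on
$X$ is the tensor product of the form on $S(\mu)$ with a form on $W$. The
lattice dual to $W$ is stable under $\operatorname{End}_\O(W)$, so the latter
form is a scalar times a unimodular form. By comparing determinants, this
scalar is the geometric mean of the scalars of the $r!$ chains.

Only beads on $A$ and $A'$ contribute non-units to these scalars. The two beads
in a row of $A\cap A'$ give factors which cancel. Two moving beads $y<y'$ give
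$[y'-y]$ or its inverse, according to the order in which they move, and these
factors cancel in the mean. What remains is $c(A,A')$. So the matrix of $X$ is
a direct sum of $r!$ copies of $c\,G(\mu)$.

To allow the other order, it remains to show that $G(\lambda)\prec G(\mu)$ in
the situation above when $A\subseteq A'$. The functors of $i$-restriction and
$i$-induction give a locally finite action of $\mathfrak{sl}_2$ on the
Grothendieck groups \cite[Chapter~6]{M}. The block of $\lambda$ has weight
$-r$, so $r$-fold $i$-restriction kills no composition factor of $S(\lambda)$.
Hence every non-empty $G(\lambda)_\nu$ is a summand of the matrix of $X$.
\end{proof}

We say that $\lambda$ {\sf reduces} to $\mu$ if $\mu$ is obtained by merges and
translations of the bead set. The scalar of the reduction is the product of the
scalars of the merges. Translation by $1$ replaces $(A_0,\dots,A_{e-1})$ by
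$(A_{e-1}+1,A_0,\dots,A_{e-2})$. Pairwise nested runners can be put in any
order. So in that case we can {\sf raise} any chosen runners by $1$, after
which they stand on the left, or {\sf lower} them by $1$, after which they
stand on the right.

Let $\nu(m)$ be the number of beads in row $m$, and put
\[
N(m)=\sum_{l\ge m}\nu(l),\qquad
F(\theta)=\min_m\big(N(m)+\theta m\big)\quad(0\le\theta\le e).
\]
By merging we can {\sf sort} the runners into $C_1\supseteq\dots\supseteq C_e$,
where $C_j=\{m\mid\nu(m)\ge j\}$. A sorted abacus is {\sf separated} if there
are integers $m_j$ with $C_{j+1}\subseteq\Z_{<m_j}\subseteq C_j$, for
$1\le j<e$. Let $\sigma^j$ be the partition with bead set $C_j$. The next lemma
is a quantitative form of the passage to Rouquier blocks used in~\cite{F}.

\begin{Lemma}\label{separate}
Let $N$ and $F$ be computed from a bead set of $\lambda$. Then $\lambda$
reduces to a separated abacus such that
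\begin{enumerate}
\item $\sigma^1_i=\min\{N(m)+m\mid N(m)<i\}-F(1)$, for all $i\ge1$;
\item for $1<j<e$, the number $2F(j-\frac12)-F(j-1)-F(j)$ is at most twice the
Durfee rank of $\sigma^j$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Sort the runners. Let $U_j$ be the operation of raising $C_1,\dots,C_j$ and
sorting again. It replaces $\nu$ and $N$ by
\begin{align*}
\nu'(m)&=\min(\nu(m-1),j)+\max(\nu(m)-j,0),\\
N'(m)&=\min\big(N(m-1),N(m)+j\big).
\end{align*}
So $U_j$ adds $\min(\theta,j)$ to $F(\theta)$, and it adds $1$ to the minimum
in~(1). The two expressions in the statement are therefore unchanged by $U_j$.

The existence of $m_j$ means that $\nu\ge j$ up to some row and $\nu\le j$
afterwards. Equivalently, $g(m)=N(m)+jm$ first weakly decreases and then weakly
increases. Now $U_j^t$ replaces $g(m)$ by $jt+\min_{m-t\le l\le m}g(l)$, which
has this property for large $t$. The formula for $\nu'$ is monotone in $\nu$
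and fixes constants, so every $U_{j'}$ preserves the property. Hence we reach a
separated abacus, and it is enough to prove (1) and (2) for it.

Let $r(m)$ be the number of elements of $C_j$ which are at least $m$, and let
$s(m)$ be the number of non-elements less than $m$. Then $m-s(m)+r(m)$ is
constant. For $\theta=j-1+u$ with $0\le u\le1$, the minimum defining
$F(\theta)$ is attained in the range $m_j\le m\le m_{j-1}$, where $m_0=\infty$.
In this range $N(m)+\theta m$ differs from $(1-u)r(m)+us(m)$ by an affine
function of $u$ alone. So the expression in (2) equals $\min(r+s)$, and (2)
follows by taking the row with $r=s$. For $j=1$ we have $N=r$ in this range, so
the expression in (1) equals $\min\{s(m)\mid r(m)<i\}=\sigma^1_i$.
\end{proof}

If $\beta_1>\beta_2>\cdots$ are the beads of $\lambda$, then (1) gives
\begin{equation}\label{leaf}
\lfloor\beta_i/e\rfloor+1\ \le\ \sigma^1_i+F(1)\ \le\ \lfloor\beta_i/e\rfloor+i ,
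\end{equation}
with equality on the right if $\beta_1,\dots,\beta_i$ lie in different rows.

For a partition $\sigma$ with at most $k$ rows, put $a_i=\sigma_i+k-i$ and let
$\St_e(\sigma)$ be the partition with bead set $\Neg\cup\{ea_1,\dots,ea_k\}$.
Its non-zero parts are distinct. Changing $k$ only raises or lowers the first
runner, so we omit $k$ from the notation.

\begin{Lemma}\label{steinberg}
The partition $\lambda$ reduces to $\St_e(\sigma^1)$. Moreover, $\St_e(\sigma)$
reduces to $\St_e(\tau)$, where $\tau$ is $\sigma$ with its first column
deleted.
\end{Lemma}

\begin{proof}
In the separated abacus, raise $C_1$ so far that it contains all of the other
runners throughout the following process. It can then be swapped past them. The
other $e-1\ge2$ runners display a partition on an abacus with $e-1$ runners, and
merges which remove nodes reduce this to the empty partition. These runners are
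now half-lines contained in $C_1$. After lowering them until they are equal, and
translating, we have $\St_e(\sigma^1)$.

For the second claim, choose $k$ with $a_k>0$, raise an empty runner and merge
it with the non-empty one. This fills the lowest hole of the latter.
\end{proof}

\section{Partitions with divisibly diagonalizable Gram matrix}

We prove the main theorem by contradiction, using a sequence of partitions, and
we pass to subsequences freely. The first two lemmas produce a large gap between
two rows.

\begin{Lemma}\label{middle}
Let $e$ be an odd prime. If a separated abacus is $e$-good, then $\sigma^j$ has
Durfee rank at most $3$ for $1<j<e$.
\end{Lemma}

\begin{proof}
Put $A=C_j$ and suppose that $\sigma^j$ is not empty. Let $u$ be the least
non-element of $A$ and let $w$ be its greatest element, so that $w-u$ is the
hook length $h_{11}$ of~$\sigma^j$. Raise $C_{j+1}$ to a runner $S$ with
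greatest element $u$, and lower $C_{j-1}$ to a runner $L$ with least
non-element $w$. All pairs of runners other than $\{S,A\}$ and $\{A,L\}$ remain
nested. We can arrange that $S,A,L$ are adjacent in this order: perform the last
lowering with $A$ at the right end, then the last raising, and then swap $S$
past the remaining runners.

Merging $S$ with $A$ transfers $u$ to $A$, which deletes the first column
of~$\sigma^j$. Merging $A$ with $L$ transfers $w$ to $L$, which deletes the first
row. Either operation can also be carried out on its own, and the result is
always separated. The two merges commute, but merging $A$ with $L$ first gives
one extra factor in the scalar, namely $[e(w-u)]=[eh_{11}]$.

Now take three nodes of $\sigma^j$, strictly increasing in both coordinates,
with hook lengths $h$, $h'$ and $1$. By deleting rows and columns we make each
of them the corner node in turn, and each time we choose the order of the two
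merges. By Lemma~\ref{merge}, at $\m_p$ there is a scalar $g$ with
\[
g[eh],\quad g[eh'],\quad g[eh][e],\quad g[eh'][e]\ \prec\ G .
\]
Comparing exponents of $\Phi_e$, we see that $[eh]$ divides $[eh'][e]$ and that
$[eh']$ divides $[eh][e]$. So $h$ and $h'$ have the same $p$-part. This holds
for all $p\ne e$, so $h/h'$ is a power of $e$.

If $\sigma^j$ contains $(4,4)$ then we can take $(3,3)$ as the second node and a
removable node as the third. So each of $h_{11}$, $h_{12}$ and $h_{21}$ is
$h_{33}$ times a power of~$e$. Then
$h_{11}\ge3\max(h_{12},h_{21})$, which contradicts
$h_{11}+h_{22}=h_{12}+h_{21}$.
\end{proof}

\begin{Lemma}\label{gap}
Let $\lambda$ run through a sequence of partitions with divisibly
diagonalizable Gram matrices, such that the number of nodes outside the first
two rows and columns tends to infinity. After passing to a subsequence and
possibly conjugating, there is a fixed $k\ge3$ with
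$\lambda_k-\lambda_{k+1}\to\infty$.
\end{Lemma}

\begin{proof}
Conjugation preserves the hypothesis by \cite[\S5]{KM}. If the Durfee rank is
bounded by $D$ then we may assume that $\lambda_3\to\infty$, and the claim
follows from $\lambda_{D+1}\le D$. So suppose that the Durfee rank $D$ tends to
infinity.

Consider the concave, piecewise linear function
\[
f(\delta)=\min_{r\ge0}\big((1-\delta)r+\delta\lambda_{r+1}\big)
\qquad(0<\delta<1).
\]
Let $u(\delta)=r'-r$, where $r$ and $r'$ are the least and greatest minimizers.
Then
\begin{equation}\label{edge}
\lambda_{r+1}-\lambda_{r'+1}=u(\delta)(1-\delta)/\delta ,
\end{equation}
and the slope of $f$ drops by $u(\delta)/\delta$ at $\delta$. For the bead set
$\{\lambda_i-i\}$, the number $f(\delta)$ is the minimum over $x\in\Z$ of
$\#\{\text{beads}\ge x\}+\delta x$, and $F(e\delta)$ is the same minimum over
$x\in e\Z$. Hence $f(\theta/e)\le F(\theta)\le f(\theta/e)+\theta$. For an odd
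prime $e$ and $1<j<e$, Lemmas~\ref{separate} and~\ref{middle} now give
\[
\sum_{j-1\le e\delta\le j}\frac{u(\delta)}{\delta}\dist\big(\delta,\tfrac1e\Z\big)
=2f\big(\tfrac{2j-1}{2e}\big)-f\big(\tfrac{j-1}e\big)-f\big(\tfrac je\big)
\le2j+5 .
\]

This has two consequences. First, fix $\eta>0$ and two different odd primes
$e,e'>1/\eta$. Every $\delta\in[\eta,\frac12]$ has distance at least $1/(2ee')$
from $\frac1e\Z$ or from $\frac1{e'}\Z$. So
$\sum_{\eta\le\delta\le1/2}u(\delta)$ is bounded in terms of $\eta$. Secondly,
for all sufficiently small $\delta$ the prime number theorem gives a prime $e$
with $\frac54\le e\delta\le\frac74$, and then $u(\delta)\le63$. Together these
show that $u(\delta)$ is bounded by an absolute constant for
$\delta\le\frac12$.

A minimizer $r$ at $\delta=\frac12$ has $r\ge D$ or $\lambda_{r+1}\ge D$, and
conjugation interchanges these cases. So we may assume that
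$\sum_{\delta\le1/2}u(\delta)\ge D\to\infty$. Let $\delta$ be the first point
with $u(\delta)>0$ whose least minimizer $r$ is at least $2$. Then $r$ and $r'$
are bounded, and $\delta\to0$ by the first consequence. By~\eqref{edge},
$\lambda_{r+1}-\lambda_{r'+1}\to\infty$.
\end{proof}

The next lemma compares two reductions whose scalars contain different powers
of~$\Phi_e$.

\begin{Lemma}\label{size}
Suppose that an $e$-good partition reduces to $\St_e(\sigma)$ with scalar
$c\prod_{i=1}^s[el_i]$, and to $\St_e(\tau)$ with scalar
$c\prod_{i=1}^{s'}[el'_i]$, where $s<s'$. Suppose that $s'$, the number of rows
of $\sigma$, the number of primes dividing $e$ and all of the numbers
$l_i'-\sigma_1$ are at most $K$. Then $\sigma_2$ is bounded in terms of $K$.
\end{Lemma}

\begin{proof}
Let $a_1>a_2>\cdots$ be as in the definition of $\St_e(\sigma)$, with $k\le K$.
We may assume that $\sigma_2\ge2K+2$. Let $I$ consist of the $2K+2$ least
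non-negative integers different from all $a_i$. They are less than $a_2$ and
less than $3K+2$. Put $\Lambda=\lcm\{a_1-x\mid x\in I\}$.

Let $P$ be a power of a prime $p\nmid e$ such that $P$ divides $\Lambda$ but not
$a_1-a_2$. By (\ref{JS})(ii), the determinant of $G(\St_e(\sigma))$ is divisible
by $\Phi_{eP}$ but not by $\Phi_e$. So, at $\m_p$, this matrix has a diagonal
entry $g$ with the same two properties. Also $1\prec G(\St_e(\tau))$. Therefore
one of $g\prod[el_i]$ and $\prod[el'_i]$ divides the other. As $s<s'$, the first
divides the second, so $P$ divides some $l_i'$.

For each prime $p\mid e$, the $p$-part of $\Lambda$ is at most $a_1$. Hence
\[
\frac{\prod_{x\in I}(a_1-x)}{\prod_{x<x'\text{ in }I}(x'-x)}\ \le\ \Lambda\ \le\
a_1^K(a_1-a_2)\prod_il_i'\ \le\ a_1^{K+1}(a_1+K)^K .
\]
The left side has degree $2K+2$ in $a_1$, so $a_1$ is bounded.
\end{proof}

Two configurations need separate arguments, both at the prime $2$. For $h\ge0$,
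let $\Omega_h$ be an abacus consisting of $e-2$ empty runners, followed by
$\Neg\cup\{h\}$ and by a half-line $L=\Z_{\le h'}$, where $h'\ge h$. The value
of $h'$ is immaterial, as $L$ can be raised and lowered.

\begin{Lemma}\label{omega}
If $e$ is odd then $\Omega_h$ is not $e$-good for $h\ge3$.
\end{Lemma}

\begin{proof}
Work at $\m_2$. Filling the lowest hole of $\Neg\cup\{h\}$, as in
Lemma~\ref{steinberg}, reduces $\Omega_h$ to $\Omega_{h-1}$ with scalar $1$. So
we may assume that $h=3$. In $\Omega_2$, lower $L$ to $\Z_{\le1}$ and merge it
with $\Neg\cup\{2\}$. The scalar is $[e][2e]$ and the result is an $e$-core.
Hence $[e][2e]\prec G(\Omega_3)$.

Next apply the word $(-1,-2,\dots,-e)$ to $\Omega_h$, where $h\ge1$. The first
step makes a hole in $L$. Then a single bead travels to the left along its row.
The last step moves it to the preceding row of $L$, so it must land in the new
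hole. Hence there is only one chain: the bead $b=he-1$ takes one step, and then
$z=b+e-1$ moves down to~$b$. Put $\Pi=[e][2e]\cdots[(h'-h+1)e]$. The first step
has scalar $[e]/\Pi$, and the scalars of the other steps telescope to $\Pi$. So
$[e]G(\Omega_{h-1})\prec G(\Omega_h)$, and therefore $[e]^3\prec G(\Omega_3)$.
Neither of $\Phi_e^3$ and $\Phi_e^2\Phi_{2e}$ divides the other.
\end{proof}

The second configuration is modelled on the example $(3,3,2)$ of~\cite{KM}.
Write $\sigma^\sharp=\St_e(\sigma)$, with $k=3$. We need two known equalities of
decomposition numbers.

\begin{Point}[Donkin {\cite[\S3.3, \S4.2]{Do}}, James--Mathas \cite{JM2}]
\label{contract}
Let $e\ge3$ be odd. Let $\sigma$ and $\tau$ be partitions of the same size with
at most three rows, and suppose that $\tau$ is $2$-regular.

{\rm(i)} The number $[S(\sigma^\sharp):D(\tau^\sharp)]$ over $R/\m_2$ equals
$[S(\sigma):D(\tau)]$ for the symmetric group in characteristic $2$.

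{\rm(ii)} The number $[S(\sigma^\sharp):D(\tau^\sharp)]$ at a primitive $2e$th
root of unity in $\C$ equals $[S(\sigma):D(\tau)]$ at $q=-1$ in $\C$.
\end{Point}

Part (i) expresses the fact that the tilting module of highest weight
$\tau^\sharp$ is the Steinberg module tensored with the Frobenius twist of the
tilting module of highest weight $\tau$. Part (ii) is the theorem on inserting
empty runners.

\begin{Lemma}\label{cube}
If $e$ is odd then $\St_e(3,3,3)$ is not $e$-good.
\end{Lemma}

\begin{proof}
Work at $\m_2$, where $u=1+q^e$ and $v=1+q^{2e}$ are associates of $\Phi_{2e}$
and~$\Phi_{4e}$. The chains from $\sigma^\sharp$ for the word
$(0,-1,\dots,1-e)$ move one bead down by $e$, so they correspond to the
removable nodes of $\sigma$. There is one such node for $(3,3,3)$. It is
therefore enough to show that $G(\lambda)$ is not diagonalizable for
$\lambda=(3,3,2)^\sharp$, which has the beads $5e$, $4e$ and $2e$.

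For $\lambda$ the same word has two chains. The submodule belongs to
$(3,2,2)^\sharp$, with scalar $[2e]/[e]=u$. The quotient belongs to
$(3,3,1)^\sharp$, with scalar $[4e]/[2e]=v$. Let $\eps$ be a primitive
idempotent belonging to $D((7)^\sharp)$.

In characteristic $2$, each of $S(3,2,2)$ and $S(3,3,1)$ has two composition
factors, of dimensions $20$ and $1$~\cite{J}. So the table and the duality
in~\cite[\S7, \S5]{KM} show that, at the ideal $(2,q+1)$,
\[
G(3,2,2)_{(7)}=(\Phi_2^2)\qquad\text{and}\qquad G(3,3,1)_{(7)}=(\Phi_2\Phi_4).
\]
In formula (\ref{JS})(i) for $\sigma^\sharp$, the factors with $e\nmid x$ are
units. By (\ref{contract})(i), the other factors are those for $\sigma$ with $q$
replaced by $q^e$. So $\eps$ cuts out the $1\times1$ matrices $(u^2)$ and $(uv)$
from our two Specht modules. Hence the $2\times2$ matrix of Lemma~\ref{ranktwo}
has corner entry $u^3$ and determinant $u^4v^2$. That lemma applies, with
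$g=u^2$, $a=u$ and $\pi=v$, once we know that $u^2$ divides the matrix.

Let $\eps'$ be the product of $\eps$ with the idempotent of the word. For a
partition $\sigma$ of $8$ with at most three rows, the rank of
$S(\sigma^\sharp)\eps'$ is the multiplicity of $S(\sigma)$ in the module induced
from the projective cover of $D(7)$ at $(2,q+1)$. This induced module remains
projective at $q=-1$ in characteristic zero. So the rank equals
$\sum_\tau n_\tau[S(\sigma):D(\tau)]_{q=-1}$, where $\tau$ is $2$-regular and
the $n_\tau$ do not depend on~$\sigma$.

Now specialize to the fraction field of $\O/(u)$. By the classification of the
blocks, every composition factor of $S(\sigma^\sharp)$ has the form
$D(\tau^\sharp)$. By (\ref{contract})(ii) and unitriangularity, $\eps'$ kills
those with $\tau$ not $2$-regular. The module $S(3,3,2)$ is irreducible at
$q=-1$~\cite{J}, so only one composition factor of $S(\lambda)$
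survives~$\eps'$. It lies in a single Jantzen layer. Hence the two elementary
divisors of our matrix over $\O_{(u)}$ are equal, and both are $u^2$.
\end{proof}

\begin{Proposition}\label{nogap}
For each $k\ge3$, the difference $\lambda_k-\lambda_{k+1}$ is bounded as
$\lambda$ runs over the $3$-good partitions.
\end{Proposition}

\begin{proof}
Suppose not. By \eqref{leaf} and Lemma~\ref{steinberg}, there is a sequence of
$3$-good bead sets $\Neg\cup\{3a_1,\dots,3a_k\}$, with $a_1>\dots>a_k$ and
$a_k\to\infty$. By deleting columns we may subtract the same number, less than
$a_k$, from all of the $a_i$.

{\it Case $1$: $a_2-a_k\to\infty$.} Let $z=a_2$ if $a_1-a_2\to\infty$, and let
$z=a_1$ if $a_1-a_2$ is bounded. Put $Z=z-a_k$. We claim that there are a prime
power $P=o(Z)$ and an integer $y$ such that
\[
1\le y<P,\qquad P\mid Z+y,\qquad y\le a_k,\qquad
\text{no $a_i$ lies in }(z,z+y].
\]
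If some fixed prime power fails to divide $Z$ along a subsequence, we take it
as~$P$. Otherwise every fixed integer eventually divides $Z$. In that case let
$y\to\infty$ so slowly that $y\cdot y!$ divides $Z$ and the last two conditions
hold, and let $P$ be a prime factor of $Z/y+1$. This proves the claim.

Delete columns so that $a_k=y$. Then $P$ divides $z$. Use $e=3P$ runners. By
merging, bring the union $A'$ of the runners $A_1,\dots,A_{3y}$ next to $A=A_0$.
Then $0\in A'\setminus A$ and $z/P\in A\setminus A'$. The runner $A_{e-1}$ is
empty, so translation by $1$ gives three adjacent runners $\Z_{\le0}$, $A$,
$A'$. We can turn these into
\[
\Neg,\qquad (A\cap A')\cup\{0\},\qquad A\cup A'
\]
in two ways. Merging the left pair and then the right pair has scalar
$c=c(A\cup\{0\},A')$. Merging the right pair and then the left pair has scalar
$c(A,A')=c\prod_{l\in A\setminus A'}[el]$.

Continue with a common reduction to $\St_e(\sigma)$, as in
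Lemma~\ref{steinberg}. All negative rows are full and $N(0)=k+1$. So $\sigma$
has at most $k+1$ rows, and $\sigma_i\ge\lfloor a_i/P\rfloor-k$ for $i=1,2$,
by~\eqref{leaf}. In particular $\sigma_2\to\infty$. The set $A\setminus A'$ is
non-empty and has at most $k$ elements, each at most $\sigma_1+k$. This
contradicts Lemma~\ref{size}.

{\it Case $2$: $a_2-a_k$ is bounded and $a_1-a_2\to\infty$.} Fix a multiple $e$
of $3$ greater than $3(a_2-a_k)$. Delete fewer than $e$ columns so that
$3a_k=eh$, and sort. The non-empty runners are $A=\Neg\cup\{h,l\}$ and $k-2$
copies of $\Neg\cup\{h\}$, where $h\to\infty$ and $l-h\to\infty$.

Lower $A$, merge it with one of the copies, and repeat this with the union until
no copy is left. The $i$th merge has a scalar with $i$ factors. The result is
$\St_e(\sigma)$, where $\sigma$ has $k$ rows, $\sigma_1=l-2k+3$ and
$\sigma_2=h-k+2$. If we raise instead of lowering then the $i$th merge has a
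scalar with $i+1$ factors $[el']$, all with $l'\le l+k$, and the result is some
$\St_e(\tau)$. As $k\ge3$, this again contradicts Lemma~\ref{size}.

{\it Case $3$: $a_1-a_k$ is bounded.} Fix an odd multiple $e$ of $3$ greater
than $3(a_1-a_k)$, so that $e>k$. For any fixed $h\ge1$ we can reduce, as in
Case~2, to $k$ copies of $\Neg\cup\{h\}$ and $e-k$ empty runners.

If $k=3$, take $h=5$. Raising and merging twice gives the single non-empty
runner $\Z_{<2}\cup\{5,6,7\}$. This is $\St_e(3,3,3)$, which contradicts
Lemma~\ref{cube}.

If $k\ge4$, take $h=k-1$. Use an empty runner to fill the hole $0$ of one copy.
Then raise this runner and merge it with another copy, $k-2$ times. It becomes
$\Z_{\le2k-3}$, and one copy is left. This is $\Omega_{k-1}$, which contradicts
Lemma~\ref{omega}.
\end{proof}

Lemma~\ref{gap} and Proposition~\ref{nogap} together prove our main result.

\begin{Theorem}\label{main}
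There is an absolute constant $C$ with the following property. If $G(\lambda)$
is divisibly diagonalizable over $\Z[q,q^{-1}]$, then $\lambda$ has at most $C$
nodes $(i,j)$ with $i\ge3$ and $j\ge3$.
\end{Theorem}

\begin{Corollary}\label{count}
The number of partitions $\lambda$ of $n$ such that $G(\lambda)$ is divisibly
diagonalizable over $\Z[q,q^{-1}]$ is at least $n$ and is $O(n\log^2n)$.
\end{Corollary}

\begin{proof}
The $n$ hooks give the lower bound~\cite{KM}. Let $\lambda$ be any other such
partition. By Theorem~\ref{main}, $\lambda_3$ is bounded. By \eqref{leaf} and
Lemma~\ref{steinberg}, $\lambda$ reduces to a $3$-good two-part partition with
bead set $\Neg\cup\{3t,3(t+g)\}$, where $t=\lambda_2/3+O(1)$ and
$g=(\lambda_1-\lambda_2)/3+O(1)$.

Suppose that $f\le t/3$, that $f<g$ and that $f\nmid g$. Put
$k=\lfloor g/f\rfloor$. One of $k+2$ and $k+3$ is at least $4$ and prime to $3$,
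so it is divisible by a power $P\ge4$ of a prime $p\ne3$. Then
Lemma~\ref{nested}, with $e=3f$, contradicts $3$-goodness. Hence either $g\le2$
or $\lcm(1,\dots,\lfloor t/3\rfloor)$ divides $g$. In the second case
$t=O(\log n)$.

So one of $\lambda_2$ and $\lambda_1-\lambda_2$ is $O(\log n)$, and likewise one
of $\lambda'_2$ and $\lambda'_1-\lambda'_2$. These four numbers determine
$\lambda$ once the boundedly many nodes of Theorem~\ref{main} are given, and
they satisfy the linear relation $|\lambda|=n$. This leaves $O(n\log^2n)$
possibilities.
\end{proof}

\section{Many counterexamples}

We now drop the divisibility condition. The following family of three-part
partitions is large enough to be reached from almost every partition.

\begin{Lemma}\label{three}
Let $e\ge3$ and let $p\nmid e$ be a prime. Suppose that $\lambda$ has the bead
set
\[
\Z_{<c}\cup\{ea_1+1,\ ea_2+2,\ ea_3+1\},
\]
where $c\le0$ and $a_1-1>a_2>a_3\ge1$. Suppose that $p$ divides $a_1-a_3$
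exactly once, and divides neither $a_1-a_2$ nor $a_2-a_3+1$. Then $G(\lambda)$
is not diagonalizable at~$\m_p$.
\end{Lemma}

\begin{proof}
The word $(1,2,0,-1,\dots,2-e)$ has two chains. In each of them one of the outer
beads takes a step, then the middle bead takes a step, and then the first bead
takes $e-1$ more steps. The submodule belongs to the partition $\mu$ with beads
$e\{a_1-1,a_2,a_3\}+1$, and its scalar is a unit. The quotient belongs to the
partition $\nu$ with beads $e\{a_1,a_2,a_3-1\}+1$, and its scalar is
\[
\frac{[e(a_1-a_2)]\,[e(a_2-a_3+1)]\,[e(a_1-a_3+1)]}{[e(a_1-a_3)]}
=\frac{\Phi_e^2}{\Phi_{ep}} .
\]

Apply (\ref{JS})(i) to $G(\mu)_\nu$. The factors with $x\not\equiv1\pmod e$ are
units, and only partitions dominated by $\nu$ contribute. This leaves the factor
$[e(a_1-a_3)]/[e]$, with exponent $1$, and powers of the units
$[e(a_1-a_2)]/[e]$ and $[e(a_2-a_3+1)]/[e]$. So
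$\det G(\mu)_\nu=\Phi_{ep}\notin\m^2$. All entries of $G(\mu)_\nu$ lie in $\m$,
so this matrix has size one. Now Lemma~\ref{ranktwo} applies, with $g=1$,
$a=\Phi_{ep}$ and $\pi=\Phi_e$.
\end{proof}

\begin{Theorem}\label{almost}
The proportion of partitions $\lambda$ of $n$ such that $G(\lambda)$ is
diagonalizable over $\Z[q,q^{-1}]$ tends to $0$ as $n\to\infty$.
\end{Theorem}

\begin{proof}
Choose $\lambda$ uniformly at random. By Fristedt's theorem~\cite{Fr}, applied
to $\lambda'$, the joint distribution of $\lambda_i-\lambda_{i+1}$, for
$i=1,2,3$, is asymptotic in total variation to that of independent geometric
variables with means of order $\sqrt n$. So these differences tend to infinity
in probability, and they are asymptotically independent and uniform modulo any
fixed integer.

Translate the bead set so that $\beta_3=0$. By \eqref{leaf} and
Lemma~\ref{steinberg}, with probability $1-o(1)$ the partition $\lambda$ reduces
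on three runners to $\Neg\cup\{3b_1,3b_2,3b_3\}$, where
$b_i-b_3=\lfloor\beta_i/3\rfloor$ and $b_3\to\infty$. The differences $b_1-b_2$
and $b_2-b_3$ again tend to infinity, and are asymptotically independent and
uniform modulo any fixed integer.

Fix $P$ and use $e=3P$ runners. With probability at least $1-2/P-o(1)$ the
middle bead shares a runner with neither outer bead. One of the outer beads can
then be moved down to the runner of the other without meeting the runner of the
middle bead. Next move the middle bead down to the runner just to the right of
theirs. After a translation we have a bead set of the shape considered in
Lemma~\ref{three}.

Here $a_i-a_{i+1}$ differs from $\lfloor(b_i-b_{i+1})/P\rfloor$ by an amount
which depends only on the residues of $b_1-b_2$ and $b_2-b_3$ modulo $P$. So the
pair $(a_1-a_2,a_2-a_3)$ is asymptotically uniform modulo any fixed integer. The
hypothesis of Lemma~\ref{three} therefore holds for a given prime $p\nmid e$ with
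limiting probability $(p-1)(p-2)/p^3$, and independently for different primes.
The sum of these probabilities diverges, so with probability $1-o(1)$ the
hypothesis holds for some~$p$. By Lemma~\ref{merge}, $G(\lambda)$ is then not
diagonalizable at $\m_p$. The upper limit of the proportion in question is thus
at most $2/P$, and $P$ is arbitrary.
\end{proof}

We do not know the best constant in Theorem~\ref{main}, or whether that theorem
holds for Gram matrices which are merely diagonalizable.

\end{document}
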